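\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the characterisation of\\ full non-differentiability sets of typical Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
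We give a short, elementary proof of Merlo's theorem: countably many closed purely unrectifiable sets cover an analytic set $E\subseteq(0,1)^n$ exactly when the typical $1$-Lipschitz map $[0,1]^n\to\R^m$ is nowhere directionally differentiable on $E$. The proof does not need the original assumption $n\leq m$.

\section{Introduction}

By a theorem of Zahorski \cite{Zah}, every Lebesgue-null subset of the line lies in the non-differentiability set of some Lipschitz function. Preiss and Ti\v{s}er \cite{PT} determined when such a function can be found by Baire's theorem. Say that the \emph{typical} $1$-Lipschitz map has a property if the maps having it form a residual set for the uniform distance.

\begin{theorem}[Preiss, Ti\v{s}er]
An analytic set $E\subseteq(0,1)$ can be covered by countably many closed Lebesgue-null sets if and only if the typical $1$-Lipschitz function $[0,1]\to\R$ is nowhere differentiable on $E$.
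\end{theorem}

In higher dimensions the role of null sets is played by purely unrectifiable sets. Merlo \cite[Theorems 1.3 and 3.1]{Merlo} proved the following result for $n\leq m$ and $E$ relatively compact in $(0,1)^n$.

\begin{theorem}\label{intro}
Let $n,m\geq1$. For an analytic set $E\subseteq(0,1)^n$ the following are equivalent:
\begin{itemize}
\item[(i)] countably many closed purely unrectifiable sets cover $E$;
\item[(ii)] the typical $1$-Lipschitz map $[0,1]^n\to\R^m$ has no directional derivative, in any direction, at any point of $E$.
\end{itemize}
If (i) fails, the typical map has a directional derivative at some point of $E$.
\end{theorem}

The purpose of this paper is to prove Theorem \ref{intro}, in the sharper form of Theorem \ref{main}, from textbook facts alone. The main ones are the area formula for curves, the weak maximal inequality on the line and the Banach--Mazur criterion for residuality.

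\subsection*{Scheme of the proof}

For (i)$\Rightarrow$(ii), let $K$ be compact and purely unrectifiable. We have to approximate a given $f$ by $1$-Lipschitz maps whose differential near $K$ is close to a given linear map $L$. By minimising a weighted length we obtain a map $\Phi$ which is uniformly close to the identity, has small differential near $K$, and is the identity outside a prescribed neighbourhood of $K$. Then
$$L+(f-L)\circ\Phi$$
has all the required properties, except that its differential may be too large in a thin layer around $K$. An average of many such maps, with disjoint layers, does not have this defect.

For the converse we fix a unit vector $w\in\R^m$ and play the Banach--Mazur game. We keep track of the distance from $w$ of the difference quotients of a smooth map, at a point $x$ and along a direction $e$, at all scales simultaneously. The strategy rests on two observations.
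\begin{itemize}
\item[($\alpha$)] Interpolating between the map and an affine map near $x$ brings the derivative along $e$ as close to $w$ as we wish. It makes no scale appreciably worse, because the new quotients are convex combinations of the old ones and of a vector close to $w$.
\item[($\beta$)] Suppose that the derivative is close to $w$, and that a curve with velocity $e$ at $x$ spends most of its time near $x$ in a closed set $A$. Then every nearby $1$-Lipschitz map behaves almost as well, at all scales, at some point of $A$. This follows from the strict convexity of the ball and the maximal inequality.
\end{itemize}
Player II uses ($\alpha$) and ($\beta$) once in each round, and the losses are summable. The sets $A$ are closures of images of shrinking open sets under a parametrisation of $E$, so the limit point lies in $E$.

\subsection*{Related results}

The proof of (i)$\Rightarrow$(ii) in \cite{Merlo} uses the width functions of \cite{ACP,AM} and a second order correction of a smooth map. Dymond and Maleva gave a shorter proof for $m=1$ in \cite{DM1}, based on results of Maleva and Preiss \cite{MP}. In \cite{DM2} they proved a stronger statement for arbitrary norms and Banach space targets. Our argument for this implication combines known devices. The weighted length is the construction of Bate \cite[Section 3]{Bate}; see also \cite[Section 2]{AGPP}. Averaging over nested neighbourhoods appears in \cite[Lemma 2.6]{MP}, where it is traced back to Alberti, Cs\"ornyei and Preiss. Composition with a map that collapses small balls is used in \cite[Section 3]{DM2}.

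The main simplification concerns the converse, of which we know two earlier proofs in dimension $n\geq2$. That of \cite{Merlo} uses Solecki's covering theorem \cite{Sol}, a calculus of cone widths, and maximal function estimates for piecewise congruent maps. The density of these maps comes from Brehm's extension theorem \cite{Brehm} and requires $n\leq m$. The proof of \cite{DM1} treats $m=1$ and gives a point of full differentiability. It also starts from Solecki's theorem, then constructs a special curve by an infinite iteration, and finally plays the game along that curve. The scalar and vector-valued problems cannot simply be reduced to each other by projection; see \cite[Theorem 6.1]{DM1}.

We keep from \cite{PT,Merlo} the game and the maximal function mechanism behind ($\beta$), and from \cite{Merlo} the idea of narrowing a set of directions in each round. What is different is the use of ($\alpha$), with a fixed $w$, in place of a dense class of isometric maps. It leaves only one curve to examine in each round, so widths are not needed. Of the theorems of Petruska \cite{Pet} and Solecki we need only the elementary first step, which is proved in Lemma \ref{kernel}. To our knowledge the converse is new for $1<m<n$. For $m=1$ it also yields the differentiability theorem of \cite{DM1}; see Remark \ref{scalar}.

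\subsection*{Structure of the paper}

Section \ref{sec:prel} collects elementary facts on curves, analytic sets and smooth maps. In Section \ref{sec:main} we state the full result and deduce it from Propositions \ref{rough} and \ref{game}. These are proved in Sections \ref{sec:rough} and \ref{sec:game}, which are independent of each other.

\section*{Notation}

\begin{tabular}{p{2.3cm}p{0.75\textwidth}}
$Q$, $Q_a$ & the cubes $[0,1]^n$ and $[a,1-a]^n$,\\
$X$ & the complete metric space of $1$-Lipschitz maps $Q\to\R^m$, with the distance $\lVert f-g\rVert_\infty=\max_Q\lvert f-g\rvert$,\\
$\lvert\cdot\rvert$, $\lVert\cdot\rVert$ & Euclidean norm and operator norm,\\
$\Lip(f)$ & Lipschitz constant of $f$,\\
$\partial_ef(x)$ & the two-sided limit of $(f(x+te)-f(x))/t$ as $t\to0$,\\
$\Sph^{n-1}$ & unit sphere of $\R^n$,\\
$B_r(K)$ & the set of points at distance less than $r$ from $K$,\\
$\mathcal{L}^1$, $\mathcal{H}^1$ & Lebesgue measure on $\R$ and length measure on $\R^n$,\\
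$\fint_I$ & mean value over the interval $I$.
\end{tabular}

\medskip
A set is \emph{analytic} if it is the image of a complete separable metric space under a continuous map. A set is \emph{residual} if it contains a countable intersection of dense open sets.

\section{Preliminary results}\label{sec:prel}

\subsection{Tangents and purely unrectifiable sets}

\begin{definition}
A closed set $A\subseteq\R^n$ is \emph{purely unrectifiable} if it meets the image of every Lipschitz curve in an $\mathcal{H}^1$-null set. A set is \emph{coverable} if it lies in a countable union of closed purely unrectifiable sets.
\end{definition}

\begin{definition}\label{tangent}
A pair $(x,e)\in A\times\Sph^{n-1}$ is a \emph{tangent} of the closed set $A$, with \emph{direction} $e$, if there is a $1$-Lipschitz curve $\gamma:\R\to\R^n$ such that $\gamma(0)=x$, $\gamma'(0)=e$, and $0$ is a Lebesgue density point of $\gamma^{-1}(A)$.
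\end{definition}

A tangent of $A$ is also a tangent of every larger closed set.

\begin{lemma}\label{curves}
Let $A\subseteq\R^n$ be closed.
\begin{itemize}
\item[(a)] If $A$ is purely unrectifiable and $\gamma$ is a Lipschitz curve, then $\gamma'=0$ almost everywhere on $\gamma^{-1}(A)$.
\item[(b)] If $A$ is not purely unrectifiable, then it has a tangent.
\end{itemize}
\end{lemma}

\begin{proof}
The area formula \cite[3.2.3]{Fed} states that
$$\int_{\gamma^{-1}(A)}\lvert\gamma'\rvert\,dt=\int_A\#\gamma^{-1}(z)\,d\mathcal{H}^1(z),$$
and this gives (a). For (b), take a Lipschitz curve on a compact interval whose image meets $A$ in positive length. Parametrise it by arc length and extend it to $\R$ by constants. By the same formula, the set $\{t\in\gamma^{-1}(A):\lvert\gamma'(t)\rvert=1\}$ has positive measure. Choose one of its points which is a density point, and translate it to $0$.
\end{proof}

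\subsection{Analytic sets that are not coverable}

\begin{lemma}\label{kernel}
Let $E\subseteq\R^n$ be analytic and not coverable. There are a non-empty complete metric space $Y$ and a continuous map $p:Y\to E$ such that, for every non-empty open $W\subseteq Y$, the set
$$A(W):=\cl(p(W))$$
has a tangent.
\end{lemma}

\begin{proof}
Write $E=p(Y_0)$ with $p$ continuous and $Y_0$ complete and separable. Let $N$ be the union of all open subsets of $Y_0$ whose image is coverable. Countably many of them already cover $N$, so $p(N)$ is coverable. Hence the closed set $Y:=Y_0\setminus N$ is not empty.

Let $W=G\cap Y$ with $G$ open in $Y_0$. If $A(W)$ has no tangent, it is purely unrectifiable by Lemma \ref{curves}(b). Then $p(G)\subseteq A(W)\cup p(N)$ is coverable, so $G\subseteq N$ and $W=\emptyset$.
\end{proof}

\begin{definition}
Let $Y$ and $p$ be as above, let $W\subseteq Y$ be open and non-empty, and let $\Sigma\subseteq\Sph^{n-1}$. The pair $(W,\Sigma)$ is \emph{thick} if $A(G)$ has a tangent with direction in $\Sigma$ for every non-empty open $G\subseteq W$.
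\end{definition}

Lemma \ref{kernel} says that $(Y,\Sph^{n-1})$ is thick. The next lemma lets us localise in position and in direction.

\begin{lemma}\label{refine}
Let $(W,\Sigma)$ be thick, let $O$ be a non-empty relatively open subset of $A(W)$, and let $\epsilon>0$. There is a thick pair $(W',\Sigma')$ such that
$$\cl(W')\subseteq W,\qquad A(W')\subseteq O,\qquad \diam W'\leq\epsilon,\qquad \Sigma'\subseteq\Sigma,\qquad\diam\Sigma'\leq\epsilon.$$
\end{lemma}

\begin{proof}
As $p(W)$ is dense in $A(W)$, there is $y\in W$ with $p(y)\in O$. If $G_0$ is a small enough open ball around $y$, every $W'\subseteq G_0$ satisfies the first three conditions. Split $\Sigma$ into sets $\Sigma^1,\dots,\Sigma^N$ of diameter at most $\epsilon$.

Suppose that no pair $(W',\Sigma^i)$ with $W'\subseteq G_0$ is thick. Then we can choose, one after another, non-empty open sets $G_0\supseteq G_1\supseteq\dots\supseteq G_N$ such that $A(G_i)$ has no tangent with direction in $\Sigma^i$. So $A(G_N)$ has no tangent with direction in $\Sigma$, which contradicts the thickness of $(W,\Sigma)$.
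\end{proof}

\subsection{Smooth maps}

Let $\mathcal{S}\subseteq X$ consist of the restrictions to $Q$ of the $C^1$ maps $f:\R^n\to\R^m$ with $\Lip(f)<1$. We regard each of them as defined on $\R^n$. The set $\mathcal{S}$ is dense in $X$: compose a map in $X$ with the nearest point projection onto $Q$, mollify, and multiply by a constant slightly smaller than $1$.

\section{The main result}\label{sec:main}

A map $f\in X$ is \emph{fully non-differentiable} on $E\subseteq(0,1)^n$ if $\partial_ef(x)$ exists for no $x\in E$ and no $e\in\Sph^{n-1}$. The \emph{derived set} $\mathcal{D}f(x,v)$ consists of all limits of $(f(x+t_kv)-f(x))/t_k$ along sequences $t_k\downarrow0$. For $v\in\Sph^{n-1}$ it is a closed subset of the closed unit ball of $\R^m$.

\begin{theorem}\label{main}
Let $n,m\geq1$. For an analytic set $E\subseteq(0,1)^n$ the following are equivalent:
\begin{itemize}
\item[(i)] $E$ is coverable;
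\item[(ii)] the typical $f\in X$ is fully non-differentiable on $E$;
\item[(iii)] for the typical $f\in X$, the set $\mathcal{D}f(x,v)$ is the closed unit ball of $\R^m$ for all $x\in E$ and all $v\in\Sph^{n-1}$.
\end{itemize}
If these conditions fail and $w\in\Sph^{m-1}$ is given, then the typical $f\in X$ satisfies $\partial_ef(x)=w$ for some $x\in E$ and some $e\in\Sph^{n-1}$.
\end{theorem}

The third condition in \cite[Theorem 3.1]{Merlo} asks only that $\mathcal{D}f(x,v)\supseteq\Sph^{m-1}$. It follows from (iii) and implies (ii), so it is equivalent to both.

The theorem reduces to the next two propositions.

\begin{proposition}\label{rough}
Let $K\subseteq(0,1)^n$ be non-empty, compact and purely unrectifiable. Let $L:\R^n\to\R^m$ be linear with $\lVert L\rVert<1$, and let $\epsilon>0$. Denote by $\mathcal{G}(K,L,\epsilon)$ the set of those $f\in X$ for which there is $0<r<\min\{\epsilon,\dist(K,\partial Q)\}$ with
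$$\max_{x\in K,\ \lvert h\rvert\leq r}\lvert f(x+h)-f(x)-Lh\rvert<\epsilon r.$$
Then $\mathcal{G}(K,L,\epsilon)$ is open and dense in $X$.
\end{proposition}

\begin{proposition}\label{game}
Let $0<a<1/2$, let $E\subseteq Q_a$ be analytic and not coverable, and let $w\in\Sph^{m-1}$. Then the set
$$B:=\{f\in X:\ \partial_ef(x)=w\text{ for some }x\in E\text{ and }e\in\Sph^{n-1}\}$$
is residual in $X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). Intersecting the covering sets with the cubes $Q_{1/l}$, $l\geq3$, we cover $E$ by countably many non-empty compact purely unrectifiable sets $K_j\subseteq(0,1)^n$. Let $\Lambda$ be a countable dense subset of $\{L:\lVert L\rVert<1\}$. By Proposition \ref{rough}, the typical $f$ belongs to $\mathcal{G}(K_j,L,1/k)$ for all $j,k$ and all $L\in\Lambda$. Fix such an $f$, a point $x\in E$ and $v\in\Sph^{n-1}$. Taking $h=rv$ and letting $k\to\infty$, we get $Lv\in\mathcal{D}f(x,v)$ for every $L\in\Lambda$. These vectors are dense in the unit ball, so (iii) holds. Clearly (iii) implies (ii).

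If (i) fails, then one of the analytic sets $E\cap Q_{1/l}$ is not coverable, and Proposition \ref{game} gives the last assertion of the theorem. By Baire's theorem two residual subsets of $X$ intersect, so (ii) fails too.
\end{proof}

\begin{remark}\label{scalar}
For $m=1$ and $w=1$ the point $x$ is a point of differentiability of $f$, by an observation of Fitzpatrick \cite{Fitz}. Indeed, for $R>0$ and $t=R\lvert h\rvert$ we have
$$\lvert te\mp h\rvert\leq t\mp\langle h,e\rangle+\frac{\lvert h\rvert}{2R}.$$
Comparing $f(x+h)$ with $f(x\pm te)=f(x)\pm t+o(t)$ gives
$$\lvert f(x+h)-f(x)-\langle h,e\rangle\rvert\leq\frac{\lvert h\rvert}{2R}+o(\lvert h\rvert)\qquad\text{as }h\to0,$$
and $R$ is arbitrary. This recovers \cite[Theorem 2.1]{DM1}.
\end{remark}

\section{Prescribing derivatives near purely unrectifiable sets}\label{sec:rough}

Throughout this section $K$ is as in Proposition \ref{rough}. We first construct the map $\Phi$ described in the introduction.

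\begin{lemma}\label{collapse}
Let $\Omega$ be open with $K\subseteq\Omega\subseteq(0,1)^n$, and let $0<\eta<1$. There are an open set $\Omega'$ with $K\subseteq\Omega'\subseteq\Omega$ and a $2\sqrt{n}$-Lipschitz map $\Phi:Q\to Q$ such that:
\begin{itemize}
\item[(a)] $\lvert\Phi(x)-x\rvert\leq\eta$ for all $x\in Q$;
\item[(b)] $\Phi(x)=x$ for $x\in Q\setminus\Omega$;
\item[(c)] $\Phi$ is $\eta$-Lipschitz on every ball contained in $\Omega'$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma:=\eta/\sqrt{n}$. Let $\rho_k$ be equal to $\sigma$ on $B_{1/k}(K)$ and to $1$ elsewhere. For a vector $e$ of the standard basis and $x\in Q$ define
$$\phi_k^e(x):=\inf_\gamma\Big\{\langle\gamma(0),e\rangle+\int_0^1\rho_k(\gamma(t))\lvert\gamma'(t)\rvert\,dt\Big\},$$
where $\gamma$ ranges over the Lipschitz curves $[0,1]\to Q$ with $\gamma(1)=x$. Both terms are non-negative and the constant curve is admissible, so $0\leq\phi_k^e(x)\leq\langle x,e\rangle$. Appending a segment to $\gamma$ shows that $\phi_k^e$ is $1$-Lipschitz on $Q$, and $\sigma$-Lipschitz on every ball contained in $Q\cap B_{1/k}(K)$.

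We claim that $\phi_k^e\to\langle\cdot,e\rangle$ uniformly on $Q$. If not, there are $c>0$ and, for infinitely many $k$, Lipschitz curves $\gamma_k:[0,1]\to Q$ such that
\begin{equation}\label{gain}
\int_0^1F_k\,dt>c,\qquad\text{where }F_k:=\langle\gamma_k',e\rangle-\rho_k(\gamma_k)\lvert\gamma_k'\rvert.
\end{equation}
Since $\int_0^1\langle\gamma_k',e\rangle\,dt\leq1$ and $\rho_k\geq\sigma$, these curves have length at most $1/\sigma$. We parametrise them with constant speed, which does not change the integral in \eqref{gain}. Then $\lvert\gamma_k'\rvert\leq1/\sigma$. Along a subsequence, $\gamma_k$ converges uniformly to a Lipschitz curve $\gamma$, and $\gamma_k'\to\gamma'$ weakly$^*$ in $L^\infty$. Let $Z:=\gamma^{-1}(K)$. By Lemma \ref{curves}(a),
$$\int_ZF_k\,dt\leq\int_Z\langle\gamma_k',e\rangle\,dt\longrightarrow\int_Z\langle\gamma',e\rangle\,dt=0.$$
For almost every $t\notin Z$ and all large $k$ we have $\rho_k(\gamma_k(t))=1$, and hence $F_k(t)\leq0$. As $F_k\leq1/\sigma$, dominated convergence gives $\int_{[0,1]\setminus Z}\max\{F_k,0\}\,dt\to0$. Together these two limits contradict \eqref{gain}, and the claim is proved.

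Let $d(x):=\dist(x,\R^n\setminus\Omega)$, and choose $0<\delta\leq\sigma$ with $d\geq2\delta$ on $K$. Fix $k\geq1/\delta$ so large that $\phi_k^e\geq\langle\cdot,e\rangle-\delta$ on $Q$ for all $n$ basis vectors $e$. Set $\Omega':=B_{1/k}(K)$, and define $\Phi$ by its coordinates:
$$\langle\Phi(x),e\rangle:=\max\{\phi_k^e(x),\ \langle x,e\rangle-d(x)\}.$$
Each coordinate is $2$-Lipschitz and lies between $\phi_k^e(x)$ and $\langle x,e\rangle$. Thus $\Phi$ is $2\sqrt{n}$-Lipschitz, maps $Q$ into $Q$ and satisfies (a). Outside $\Omega$ we have $d=0$, which gives (b). On $\Omega'$ we have $d\geq\delta$, so $\Omega'\subseteq\Omega$ and the maximum equals $\phi_k^e$ there. This gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rough}]
For fixed $r$ the maximum in the statement depends continuously on $f$, so $\mathcal{G}(K,L,\epsilon)$ is open.

To prove density it suffices to approximate a given $f\in\mathcal{S}$. Put $\theta:=\max\{\Lip(f),\lVert L\rVert\}<1$. Take any $0<\eta<\min\{\epsilon,1-\theta\}/2$, and then $N\in\N$ so large that
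$$\theta+2\eta+\frac{5\sqrt{n}}{N}\leq1.$$
Starting from $\Omega_0:=(0,1)^n$, apply Lemma \ref{collapse} $N$ times, with $\Omega=\Omega_{j-1}$ at the $j$-th step. We get maps $\Phi_1,\dots,\Phi_N$ and open sets $\Omega_j:=\Omega_{j-1}'$, so that $\Omega_0\supseteq\Omega_1\supseteq\dots\supseteq\Omega_N\supseteq K$. Define
$$f_j:=L+(f-L)\circ\Phi_j,\qquad g:=\frac1N\sum_{j=1}^Nf_j.$$
Since $f-L$ is $2$-Lipschitz, we have $\Lip(f_j)\leq5\sqrt{n}$ and $\lVert f_j-f\rVert_\infty\leq2\eta$. Moreover $f_j=f$ on $Q\setminus\Omega_{j-1}$, and $f_j-L$ is $2\eta$-Lipschitz on every ball contained in $\Omega_j$.

Two Lipschitz maps have the same differential almost everywhere on the set where they agree. Hence $\lVert Df_j\rVert\leq\theta+2\eta$ almost everywhere outside the layer $\Omega_{j-1}\setminus\Omega_j$. Each point lies in at most one of these layers, so
$$\lVert Dg\rVert\leq\theta+2\eta+\frac{5\sqrt{n}}{N}\leq1\qquad\text{almost everywhere in }Q.$$
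As $Q$ is convex, $g\in X$. Finally, $g-L$ is $2\eta$-Lipschitz on every ball contained in $\Omega_N$, and $2\eta<\epsilon$. Thus every sufficiently small $r$ shows that $g\in\mathcal{G}(K,L,\epsilon)$. Since $\lVert g-f\rVert_\infty\leq2\eta$ and $\eta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\section{A winning strategy for Player II}\label{sec:game}

Fix $a$ and $w$ as in Proposition \ref{game}. For $f\in X$, $x\in Q_a$, $e\in\Sph^{n-1}$ and $0<\lvert t\rvert\leq a$ put
$$\Delta_t(f,x,e):=\left\lvert\frac{f(x+te)-f(x)}{t}-w\right\rvert.$$
In this section ``for all $t$'' means ``for all $t$ with $0<\lvert t\rvert\leq a$''. We shall use three simple properties of $\Delta_t$.
\begin{itemize}
\item[(D1)] For fixed $t$, the quantity $\Delta_t(f,x,e)$ is continuous in $(f,x,e)$ and $1$-Lipschitz in $e$.
\item[(D2)] If $f\in\mathcal{S}$, then $\Delta_t(f,x,e)\to\lvert Df(x)e-w\rvert$ as $t\to0$.
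\item[(D3)] If $f\in\mathcal{S}$, then $\Delta_t(f,x,e)$ is continuous in $x$, uniformly with respect to $t$.
\end{itemize}
The last two hold because the difference quotient equals $\int_0^1Df(x+ste)e\,ds$ and $Df$ is uniformly continuous on $Q$.

The first lemma is observation ($\alpha$) of the introduction.

\begin{lemma}\label{improve}
Let $f\in\mathcal{S}$, $x\in Q_a$, $e\in\Sph^{n-1}$ and $\epsilon>0$. Every neighbourhood of $f$ in $X$ contains a map $g\in\mathcal{S}$ such that
$$\lvert Dg(x)e-w\rvert<\epsilon\qquad\text{and}\qquad\Delta_t(g,x,e)\leq\Delta_t(f,x,e)+\epsilon\quad\text{for all }t.$$
\end{lemma}

\begin{proof}
Choose $\theta\in(1-\epsilon,1)$ with $\theta\geq\Lip(f)$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,-3]$, $\chi=0$ on $[-1,\infty)$ and $\lvert\chi'\rvert\leq1$. For $\eta>0$ set
$$\ell(z):=f(x)+\theta\langle z-x,e\rangle w,\qquad\lambda(z):=\chi(\eta\log\lvert z-x\rvert),\qquad g:=(1-\lambda)f+\lambda\ell,$$
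with $\lambda(x):=1$. The function $\lambda$ is smooth, equals $1$ near $x$, and vanishes where $\lvert z-x\rvert\geq\exp(-1/\eta)$. From $\lvert\ell(z)-f(z)\rvert\leq2\lvert z-x\rvert$ and $\lvert\nabla\lambda(z)\rvert\leq\eta/\lvert z-x\rvert$ we get
$$\lVert g-f\rVert_\infty\leq2\exp(-1/\eta),\qquad\lVert Dg\rVert\leq\theta+2\eta.$$
So for small $\eta$ the map $g$ belongs to $\mathcal{S}$ and to the given neighbourhood. Since $g(x)=\ell(x)=f(x)$,
$$\frac{g(x+te)-g(x)}{t}=\big(1-\lambda(x+te)\big)\frac{f(x+te)-f(x)}{t}+\lambda(x+te)\,\theta w.$$
Both conclusions follow, because $\lvert\theta w-w\rvert<\epsilon$.
\end{proof}

For $\psi\in L^1(\R)$, let $M\psi(s)$ be the supremum of $\fint_J\lvert\psi\rvert$ over the non-degenerate compact intervals $J$ containing $s$. The Hardy--Littlewood inequality \cite[Chapter I, Theorem 4.3]{Gar} states that
\begin{equation}\label{weak}
\mathcal{L}^1(\{M\psi>\kappa\})\leq\frac2\kappa\int_\R\lvert\psi\rvert\qquad\text{for every }\kappa>0.
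\end{equation}
We use it to prove observation ($\beta$).

\begin{lemma}\label{stable}
Let $(x,e)$ be a tangent of a closed set $A\subseteq Q_a$, let $\epsilon>0$, and let $g\in\mathcal{S}$ satisfy $\lvert Dg(x)e-w\rvert<\epsilon^2$. Then $g$ has an open neighbourhood $V$ in $X$ with the following property: for every $f\in V$ there is $z\in A$ such that
$$\Delta_t(f,z,e)\leq\Delta_t(g,x,e)+8\epsilon\qquad\text{for all }t.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve as in Definition \ref{tangent}, and write $I:=[-2r,2r]$. As $r\to0$ we have $\fint_I\gamma'\to e$ and $\fint_I(g\circ\gamma)'\to Dg(x)e$. Using also the density condition and (D3), we can fix $0<r<a/2$ so small that:
\begin{itemize}
\item[(a)] $\lvert\fint_I\gamma'-e\rvert<\epsilon^2$ and $\lvert\fint_I(g\circ\gamma)'-w\rvert<\epsilon^2$;
\item[(b)] $\mathcal{L}^1([-r,r]\cap\gamma^{-1}(A))>r$;
\item[(c)] $\Delta_t(g,z,e)\leq\Delta_t(g,x,e)+\epsilon$ for all $t$ and all $z\in Q_a$ with $\lvert z-x\rvert\leq r$.
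\end{itemize}
Note that $\gamma(I)\subseteq Q$. Let
$$V:=\Big\{f\in X:\ \lVert f-g\rVert_\infty<\epsilon r\ \text{ and }\ \Big\lvert\fint_I(f\circ\gamma)'-w\Big\rvert<\epsilon^2\Big\}.$$
This set contains $g$. It is open, since the mean value in its definition equals $\big(f(\gamma(2r))-f(\gamma(-2r))\big)/(4r)$.

Fix $f\in V$. Define $\psi:=\lvert\gamma'-e\rvert^2+\lvert(f\circ\gamma)'-w\rvert^2$ on $I$, and $\psi:=0$ elsewhere. Whenever $\lvert u\rvert\leq1=\lvert v\rvert$ we have $\lvert u-v\rvert^2\leq2\langle v-u,v\rangle$. Therefore
$$\fint_I\psi\leq2\Big\langle e-\fint_I\gamma',e\Big\rangle+2\Big\langle w-\fint_I(f\circ\gamma)',w\Big\rangle\leq4\epsilon^2.$$
Thus $\int_\R\psi\leq16\epsilon^2r$, and by \eqref{weak} the set $\{M\psi>32\epsilon^2\}$ has measure at most $r$. By (b) there is $s\in[-r,r]$ such that $z:=\gamma(s)\in A$ and $M\psi(s)\leq32\epsilon^2$.

Suppose first that $0<\lvert t\rvert\leq r$, and let $J\subseteq I$ be the interval with endpoints $s$ and $s+t$. Since $f$ is $1$-Lipschitz,
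\begin{align*}
\lvert f(z+te)-f(z)-tw\rvert&\leq\lvert\gamma(s+t)-\gamma(s)-te\rvert+\lvert f(\gamma(s+t))-f(\gamma(s))-tw\rvert\\
&\leq\int_J\big(\lvert\gamma'-e\rvert+\lvert(f\circ\gamma)'-w\rvert\big)\leq\lvert t\rvert\sqrt{2M\psi(s)}\leq8\epsilon\lvert t\rvert,
\end{align*}
where the third step is the Cauchy--Schwarz inequality. Hence $\Delta_t(f,z,e)\leq8\epsilon$.

If instead $r\leq\lvert t\rvert\leq a$, then $\lVert f-g\rVert_\infty<\epsilon r$ and (c) give
\[\Delta_t(f,z,e)\leq\Delta_t(g,z,e)+2\epsilon\leq\Delta_t(g,x,e)+3\epsilon.\qedhere\]
\end{proof}

In the \emph{Banach--Mazur game} with target $B\subseteq X$, two players alternately choose non-empty open sets $U_1\supseteq V_1\supseteq U_2\supseteq V_2\supseteq\cdots$ in $X$. Player I chooses the sets $U_k$. Player II chooses the sets $V_k$, and wins if $\bigcap_kV_k\subseteq B$.

\begin{theorem}[{Banach--Mazur, Oxtoby; see \cite[Theorem 8.33]{Kec}}]\label{BM}
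If Player II has a winning strategy, then $B$ is residual in $X$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{game}]
Let $Y$ and $p:Y\to E$ be given by Lemma \ref{kernel}. All the sets $A(W)$ lie in $Q_a$. Put $\epsilon_k:=2^{-k}$ and $(W_0,\Sigma_0):=(Y,\Sph^{n-1})$. In round $k$, Player II chooses a thick pair $(W_k,\Sigma_k)$, a tangent $(x_k,e_k)$ of $A(W_k)$, a map $g_k\in\mathcal{S}$, and finally a neighbourhood $V_k$ of $g_k$.

\paragraph*{The $k$-th move of Player II}
Given $U_k$, pick any $f_k\in U_k\cap\mathcal{S}$ and proceed in four steps.

\emph{Step 1.} If $k=1$, let $O_1:=A(Y)$. If $k\geq2$, then $f_k$ belongs to $V_{k-1}$, which was obtained from Lemma \ref{stable} in Step 4 of the previous round. That lemma provides a point of $A(W_{k-1})$. By (D3) applied to $f_k$, this point has a relatively open neighbourhood $O_k$ in $A(W_{k-1})$ such that
\begin{equation}\label{step1}
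\Delta_t(f_k,z,e_{k-1})\leq\Delta_t(g_{k-1},x_{k-1},e_{k-1})+9\epsilon_{k-1}\qquad\text{for all }z\in O_k\text{ and all }t.
\end{equation}

\emph{Step 2.} By Lemma \ref{refine} there is a thick pair $(W_k,\Sigma_k)$ with
$$\cl(W_k)\subseteq W_{k-1},\qquad A(W_k)\subseteq O_k,\qquad\Sigma_k\subseteq\Sigma_{k-1},$$
such that $W_k$ and $\Sigma_k$ have diameter at most $\epsilon_k$. Choose a tangent $(x_k,e_k)$ of $A(W_k)$ with $e_k\in\Sigma_k$.

\emph{Step 3.} By Lemma \ref{improve} there is $g_k\in U_k\cap\mathcal{S}$ with
\begin{equation}\label{step3}
\lvert Dg_k(x_k)e_k-w\rvert<\epsilon_k^2\qquad\text{and}\qquad\Delta_t(g_k,x_k,e_k)\leq\Delta_t(f_k,x_k,e_k)+\epsilon_k^2\quad\text{for all }t.
\end{equation}

\emph{Step 4.} Apply Lemma \ref{stable} to $A(W_k)$, $(x_k,e_k)$, $\epsilon_k$ and $g_k$. Shrink the resulting neighbourhood of $g_k$ to an open neighbourhood $V_k\subseteq U_k$ of diameter at most $\epsilon_k$. Player II plays $V_k$.

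\paragraph*{Why the strategy wins}
Let $f\in\bigcap_kV_k$. Since $\diam V_k\to0$, we have $g_k\to f$. The directions $e_k$ converge to some $e\in\Sph^{n-1}$, because the sets $\Sigma_k$ decrease and their diameters tend to $0$. By the completeness of $Y$, the sets $W_k$ shrink to a point $y\in Y$. Since $p$ is continuous at $y$ and $x_k\in\cl(p(W_k))$, the points $x_k$ converge to $x:=p(y)$, which belongs to $E$.

For $k\geq2$ we have $x_k\in O_k$ and $\lvert e_k-e_{k-1}\rvert\leq\diam\Sigma_{k-1}\leq\epsilon_{k-1}$. So \eqref{step3}, (D1) and \eqref{step1} give
$$\Delta_t(g_k,x_k,e_k)\leq\Delta_t(g_{k-1},x_{k-1},e_{k-1})+11\epsilon_{k-1}\qquad\text{for all }t.$$
We add these inequalities and use (D1) to pass to the limit with $t$ fixed. For every $k\geq1$ and all $t$ we obtain
$$\Delta_t(f,x,e)=\lim_{j\to\infty}\Delta_t(g_j,x_j,e_j)\leq\Delta_t(g_k,x_k,e_k)+22\epsilon_k.$$
By (D2) and \eqref{step3}, it follows that
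$$\limsup_{t\to0}\Delta_t(f,x,e)\leq\epsilon_k^2+22\epsilon_k.$$
Letting $k\to\infty$, we conclude that $\partial_ef(x)=w$. Hence $f\in B$, and $B$ is residual by Theorem \ref{BM}.
\end{proof}

\end{document}
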